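# Abelian quotients of permutation groups: a proof of the Easdown–Praeger conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mu(G)$ be the least degree of a faithful permutation representation of a finite group $G$. Easdown and Praeger conjectured in 1988 that $\mu(G/N)\le\mu(G)$ whenever $G/N$ is abelian. We prove this conjecture and determine all cases of equality. The main new tool is that, for a transitive $p$-group of degree $n$ and exponent $q$, every submodule of the permutation module over $\mathbb F_p$ is generated by $n/q$ elements.

## 1. Introduction

All groups are finite, and $\mu(1)=0$. If $A$ is a direct product of nontrivial cyclic groups of prime-power orders $q_1,\dots,q_t$, then a classical theorem (see [Jo]) gives

$$\mu(A)=q_1+\dots+q_t. \tag{1}$$

The invariant $\mu$ can grow exponentially on passing to quotients. Neumann [Ne] observed that $D_8^{\,t}$ has degree $4t$ but has an extraspecial quotient of minimal degree $2^{t+1}$.

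**Conjecture** (Easdown–Praeger [EP]; see also [KP2]). If $G/N$ is abelian, then $\mu(G/N)\le\mu(G)$.

### Previous results

The conjecture is easy for cyclic quotients. Kovács and Praeger [KP1] proved that an abelian $p$-quotient of a permutation group of degree $n$ has order at most $p^{n/p}$. This settles the case of elementary abelian quotients.

In [KP2] they proved the inequality for quotients with no nontrivial abelian normal subgroup, and they studied a minimal counterexample to the conjecture. Franchi [Fr] proved the conjecture for $p$-groups with an abelian maximal subgroup.

The resulting state of knowledge is summarised in [PS, Theorem 5.1]. A minimal counterexample would be a directly indecomposable $p$-group with no abelian maximal subgroup, with $N=G'$ and $\mu(G/N)=\mu(G)+p$. The conjecture is recorded as open in [Mo], and Franchi's theorem is the result on it quoted in [OPU]. I know of no later progress.

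For transitive groups of degree $n$, Lucchini, Sabatini and Spiga [LSS] proved $|G/G'|\le 4^{n/\sqrt{\log_2 n}}$. Bounds on the order alone do not settle the conjecture, because $\mu(C_{p^a})=p^a$ while $\mu(C_p^{\,a})=ap$.

### New results

The *transitive constituents* of a permutation group $G$ are the groups $G^\Gamma$ induced on its orbits $\Gamma$. Let $\mathcal E$ be the following list of transitive groups:

- the regular cyclic groups of prime-power order greater than $1$;
- the regular Klein four-group;
- the dihedral group of order $8$ and degree $4$;
- the extraspecial group of order $32$ and degree $8$.

**Theorem A.** *Let $G\le \mathrm{Sym}(n)$, where $n\ge1$.*

1. *Every abelian quotient $A$ of $G$ satisfies $\mu(A)\le n$.*
2. *We have $\mu(G/G')=n$ if and only if $G$ is the direct product of its transitive constituents and each of them belongs to $\mathcal E$.*

Part 1, with $n=\mu(G)$, is the conjecture. Equivalently, **every abelian section of $\mathrm{Sym}(n)$ is isomorphic to a subgroup of $\mathrm{Sym}(n)$**. Part 2 shows, for example, that $\mu(G/G')<\mu(G)$ if $G$ is not nilpotent, or if $G$ is nonabelian of odd order.

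We deduce Theorem A from a stronger statement about $p$-groups. Write $x_+=\max(x,0)$. For an abelian $p$-group $A$, put

$$A[p^e]=\{a\in A:a^{p^e}=1\},\qquad \ell_e(A)=\log_p|A:A[p^e]|.$$

If $A\cong\prod_t C_{p^{a_t}}$, then $\ell_e(A)=\sum_t(a_t-e)_+$.

**Theorem B.** *Let $P$ be a permutation $p$-group whose nontrivial transitive constituents have degrees $n_1,\dots,n_r$ and exponents $p^{k_1},\dots,p^{k_r}$. Then every abelian quotient $A$ of $P$ satisfies*

$$\ell_e(A)\le\sum_{i=1}^r\frac{n_i}{p^{k_i}}\,(k_i-e)_+\qquad\text{for all } e\ge0. \tag{2}$$

With $q_i=p^{k_i}$, the case $e=0$ says that $|P/P'|\le\prod_i q_i^{\,n_i/q_i}$. This sharpens the Kovács–Praeger bound $p^{n/p}$ for $p$-groups. Theorem B rests on the following result.

**Theorem C.** *Let $Q\le\mathrm{Sym}(\Delta)$ be a transitive $p$-group of exponent $q$. Every submodule of the permutation module $\mathbb F_p^\Delta$ can be generated by $|\Delta|/q$ elements.*

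### Method and credit

The strategy has a parallel in Steinberg's work on faithful completely reducible representations [St]. He charges each layer of a semigroup for the normal subgroup of elements that the lower layers cannot detect. His relative Žmud′ theorem, proved by Clifford theory, expresses that charge through generator numbers of modules over $\mathbb F_p$ for the *ambient* group.

Our accounting is similar, although no theorem of [St] is needed as an input. Our layers are the levels of block systems on the orbits. Theorem C, proved by a Clifford-type restriction argument, bounds the charge of each layer. We carry out the count separately for each $e$, omitting the layers that are not needed to detect $A/A[p^e]$. Convexity then combines these counts into a bound on $\mu(A)$.

Filtering a permutation group by kernels of actions is standard. So is bounding the generator numbers of submodules of induced modules; see [KN, BKR, Tr]. An induction through subgroups of index $2$, related to our proof of Theorem C, appears in [GMP]. The reduction of the conjecture to $p$-groups is known [EP, KP2], and we include its short proof.

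Apart from (1) and textbook facts, the proofs of Theorems A(1), B and C are self-contained. Theorem A(2) uses two further published results, stated in Section 5.

## 2. Submodules of permutation modules

Let $P$ be a $p$-group and $V$ a finite-dimensional $\mathbb F_pP$-module. Define the *width*

$$w_P(V)=\max\dim(M/M_0),$$

where the maximum is over submodules $M_0\le M\le V$ such that $P$ acts trivially on $M/M_0$. The width depends only on the image of $P$ in $\mathrm{GL}(V)$.

The algebra $\mathbb F_pP$ is local. Hence, by Nakayama's lemma, $w_P(V)$ is the largest number of generators needed by a submodule of $V$.

**Lemma 1.**

(a) *If $N\le P$, then $w_P(V)\le w_N(V)$.*

(b) *$w_P(V_1\oplus V_2)\le w_P(V_1)+w_P(V_2)$.*

*Proof.* Part (a) is immediate from the definition. For (b), let $\rho$ be the projection onto $V_2$. Then

$$\dim\frac{M}{M_0}=\dim\frac{M\cap V_1}{M_0\cap V_1}+\dim\frac{\rho(M)}{\rho(M_0)}.$$

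If $P$ acts trivially on $M/M_0$, it acts trivially on both quotients on the right. ∎

**Proof of Theorem C.** We prove $w_Q(\mathbb F_p^\Delta)\le|\Delta|/q$ by induction on $|Q|$. Choose $x\in Q$ of order $q$.

If $Q=\langle x\rangle$, then $Q$ is regular and $\mathbb F_p^\Delta\cong\mathbb F_p[X]/(X^q-1)$. Every submodule is cyclic, so the width is $1=|\Delta|/q$.

Otherwise, choose a maximal subgroup $N$ of $Q$ containing $x$. It is normal in $Q$. Let $\Gamma_1,\dots,\Gamma_t$ be its orbits, where possibly $t=1$.

The cycle lengths of $x$ are powers of $p$, so $x$ has a cycle of length $q$. Hence at least one constituent $N^{\Gamma_i}$ has exponent $q$. Since $N$ is normal and $Q$ is transitive, conjugation by elements of $Q$ gives isomorphisms between all these constituents. Thus *every* $N^{\Gamma_i}$ has exponent $q$.

Each constituent has order less than $|Q|$. Lemma 1 and induction give

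$$w_Q(\mathbb F_p^\Delta)\le\sum_{i=1}^t w_N(\mathbb F_p^{\Gamma_i})\le\sum_{i=1}^t\frac{|\Gamma_i|}{q}=\frac{|\Delta|}{q}.\qquad∎$$

## 3. Counting by layers

### One orbit

Let $Q\le\mathrm{Sym}(\Delta)$ be a transitive $p$-group of degree $p^m$ and exponent $p^k$, where $1\le k\le m$. Choose a chain

$$Q=H_0>H_1>\dots>H_m$$

with successive indices $p$, ending in a point stabiliser. Call the set of left cosets $\Delta_j=Q/H_j$ the *$j$-th level*, and let $Q_j$ be the group induced on it.

Thus $\Delta_0$ is a point and $\Delta_m\cong\Delta$. There are equivariant maps $\Delta_{j+1}\to\Delta_j$ with fibres of size $p$. Put

$$w_j=w_Q(\mathbb F_p^{\Delta_j})\qquad(0\le j<m).$$

**Lemma 2.**

(a) *The kernel of $Q_{j+1}\to Q_j$, with $Q$ acting by conjugation, is isomorphic to a submodule of $\mathbb F_p^{\Delta_j}$.*

(b) *The kernel of $Q\to Q_j$ has exponent at most $p^{m-j}$. Consequently $\exp Q_j\ge p^{k-m+j}$.*

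*Proof.* (a) The group $C=H_j/H_{j+1}\cong\mathbb F_p$ acts on $\Delta_{j+1}$ by right multiplication. This action commutes with $Q$ and is regular on each fibre over $\Delta_j$.

An element $g$ of the kernel therefore acts on the fibre over $\delta$ as translation by some $f_g(\delta)\in C$. The map $g\mapsto f_g$ is an injective homomorphism. It is equivariant because $f_{hgh^{-1}}(h\delta)=f_g(\delta)$.

(b) An element of the kernel preserves each fibre of $\Delta\to\Delta_j$. Its cycle lengths are therefore powers of $p$ not exceeding $p^{m-j}$. The second assertion follows from $\exp Q\le p^{m-j}\exp Q_j$. ∎

**Lemma 3.** *For $0\le e<k$,*

$$\sum_{j=0}^{m-e-1}w_j\le(k-e)\,p^{m-k}.$$

*The inequality is strict if $p$ is odd and $m>k$.*

*Proof.* Put $d=m-k$, and note that $m-e-1\ge d$. We have $w_0=1$. For $1\le j\le d$ the group $Q_j$ is nontrivial, so Theorem C gives $w_j\le p^{j-1}$. Hence

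$$w_0+\dots+w_d\le1+\frac{p^d-1}{p-1}\le p^d.$$

The last inequality is strict if $p$ is odd and $d>0$.

For $j>d$, Lemma 2(b) gives $\exp Q_j\ge p^{j-d}$, so Theorem C gives $w_j\le p^d$. The sum contains $k-e-1$ such terms. ∎

### Several orbits

Let $P$ be a permutation $p$-group with nontrivial orbits $\Omega_1,\dots,\Omega_r$. Write $|\Omega_i|=n_i=p^{m_i}$ and $\exp P^{\Omega_i}=p^{k_i}$.

For each constituent, choose levels $\Omega_{i,j}$ as above, and let $w_{i,j}$ be the corresponding widths. Let $\pi\colon P\to A$ be a surjective homomorphism onto an abelian group.

**Lemma 4.**

(a) *Let $L\trianglelefteq P$ act trivially on $\Omega_{i,j}$, where $j<m_i$. Let $L^+$ be the kernel of the action of $L$ on $\Omega_{i,j+1}$. Then*

$$\log_p|\pi(L):\pi(L^+)|\le w_{i,j}.$$

(b) *Choose integers $0\le h_i\le m_i$, and let $K$ be the kernel of the action of $P$ on $\bigsqcup_i\Omega_{i,h_i}$. Then*

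$$\log_p|A:\pi(K)|\le\sum_{i=1}^r\ \sum_{j<h_i}w_{i,j}.$$

*Proof.* (a) By Lemma 2(a), $L/L^+$ is isomorphic to an $\mathbb F_pP$-submodule of $\mathbb F_p^{\Omega_{i,j}}$. Since $A$ is abelian, $\pi$ is constant on conjugacy classes of $P$. Thus $\pi(L)/\pi(L^+)$ is a quotient module of $L/L^+$ on which $P$ acts trivially. Its dimension is at most $w_{i,j}$.

(b) If all $h_i$ are zero, then $K=P$. Increase the $h_i$ by one step at a time, applying (a) to the current kernel at each step. ∎

**Proof of Theorem B.** Fix $e\ge0$. In Lemma 4(b), take

$$h_i=\begin{cases}m_i-e&\text{if }k_i>e,\\ 0&\text{if }k_i\le e.\end{cases}$$

Let $g\in K$. If $k_i>e$, then $g^{p^e}$ acts trivially on $\Omega_i$ by Lemma 2(b). If $k_i\le e$, the same holds because $P^{\Omega_i}$ has exponent $p^{k_i}$. Hence $g^{p^e}=1$, and so $\pi(K)\le A[p^e]$.

Lemmas 4(b) and 3 now give

$$\ell_e(A)\le\log_p|A:\pi(K)|\le\sum_{i:\,k_i>e}\ \sum_{j=0}^{m_i-e-1}w_{i,j}\le\sum_{i=1}^r(k_i-e)_+\,p^{m_i-k_i}. \tag{3}$$

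This is (2). ∎

## 4. Proof of the conjecture

### The case of $p$-groups

Define

$$c_0=p,\qquad c_1=p(p-2),\qquad c_e=p^{e-1}(p-1)^2\quad(e\ge2).$$

All these numbers are positive, except that $c_1=0$ when $p=2$. For $a\ge1$ we have $c_0+\dots+c_a=p^{a+1}-p^a$. Induction on $a$ therefore gives

$$p^a=\sum_{e\ge0}c_e\,(a-e)_+\qquad(a\ge1). \tag{4}$$

By (1) and (4), every abelian $p$-group $A$ satisfies

$$\mu(A)=\sum_{e\ge0}c_e\,\ell_e(A). \tag{5}$$

Now let $A$ be an abelian quotient of a $p$-group $P\le\mathrm{Sym}(n)$. Multiply (2) by $c_e$, sum over $e$, and use (4) again:

$$\mu(A)\le\sum_{i=1}^r\frac{n_i}{p^{k_i}}\sum_{e\ge0}c_e\,(k_i-e)_+=\sum_{i=1}^r n_i\le n. \tag{6}$$

### The general case

**Proof of Theorem A(1).** Let $\pi\colon G\to A$ be surjective. Choose $N\le G$ minimal subject to $\pi(N)=A$.

Every maximal subgroup of $N$ contains $N\cap\ker\pi$, since otherwise it would also map onto $A$. Thus every maximal subgroup contains $N'$ and is normal. Hence $N$ is nilpotent. Write $N=\prod_pN_p$ and $A=\prod_pA_p$ for the Sylow decompositions, so that $\pi(N_p)=A_p$.

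Each $N$-orbit has the form

$$N/H\cong\prod_pN_p/(H\cap N_p).$$

Let $X_p$ be the disjoint union, over all $N$-orbits, of those factors $N_p/(H\cap N_p)$ that have more than one point. Then $N_p$ acts faithfully on $X_p$. A sum of integers greater than $1$ is at most their product, so $\sum_p|X_p|\le n$. By (1) and (6),

$$\mu(A)=\sum_p\mu(A_p)\le\sum_p|X_p|\le n. \tag{7}$$

This proves Theorem A(1), and hence the conjecture. ∎

## 5. The cases of equality

We use the following two published results. The first is a special case of the main theorem of [KP1].

**Kovács–Praeger theorem.** *A transitive $2$-group $Q$ of degree $n\ge2$ satisfies $|Q/Q'|\le2^{n/2}$. If equality holds, then $Q$ has order $2$ or $4$, or is dihedral of order $8$ and degree $4$, or is extraspecial of order $32$ and degree $8$.*

**Tate's theorem** ([Ta]; see [Hu, IV.4.7]). *Let $K\trianglelefteq R$, and let $S$ be a Sylow $p$-subgroup of $R$. If $K\cap S\le\Phi(S)$, then $K$ has a normal $p$-complement.*

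Call $G\le\mathrm{Sym}(\Omega)$, with $\Omega\ne\emptyset$, *extremal* if $\mu(G/G')=|\Omega|$.

The abelianisations of the groups in $\mathcal E$ are $C_q$, $C_2^2$, $C_2^2$ and $C_2^4$, respectively. By (1), these groups are extremal, and so are their direct products acting on disjoint unions. This proves the "if" direction of Theorem A(2).

For the converse we need one observation.

**Lemma 5.** *Let $H\le\mathrm{Sym}(\Omega)$, and let $\pi\colon H\to A$ be a surjection onto an abelian group with $\mu(A)=|\Omega|\ge1$. Then $\ker\pi=H'$, the group $H$ is extremal, and $H$ fixes no point of $\Omega$.*

*Proof.* No $\ell_e$ increases on passing to a quotient, and $c_0>0$. Thus (1) and (5) show that $\mu$ strictly decreases on passing to a proper quotient of an abelian group. Since $\mu(H/H')\le|\Omega|$, the surjection $H/H'\to A$ is an isomorphism.

If $H$ fixed a point, Theorem A(1) would give $\mu(A)\le|\Omega|-1$. ∎

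We now prove the "only if" direction in four steps.

### Step 1. A transitive extremal $p$-group belongs to $\mathcal E$

Let $Q$ be such a group, of degree $n=p^m$ and exponent $p^k$. Put $d=m-k$ and $A=Q/Q'$. Equality in (6) forces equality throughout (3) whenever $c_e>0$. In particular,

$$\log_p|A|=kp^d.$$

If $p=2$ and $k\le2$, then $|A|=2^{n/2}$, and the Kovács–Praeger theorem gives $Q\in\mathcal E$.

In all other cases $c_{k-1}>0$, so $\ell_{k-1}(A)=p^d$. Since $\exp A\le p^k$, the group $A$ has $p^d$ cyclic factors of order $p^k$. Comparing orders gives

$$A\cong(C_{p^k})^{p^d}.$$

We claim that $d=0$. For odd $p$, this follows from the strict inequality in Lemma 3.

Suppose that $p=2$ and $k\ge3$. By Lemma 2(b), the kernel of $Q\to Q_{d+2}$ has exponent at most $2^{k-2}$. Hence $Q_{d+2}$ maps onto

$$A/A[2^{k-2}]\cong(C_4)^{2^d}.$$

This quotient has order $2^{2^{d+1}}$, and $Q_{d+2}$ is transitive of degree $2^{d+2}$. Thus $Q_{d+2}$ is one of the groups in the Kovács–Praeger theorem. The only one of them that maps onto $C_4$ is $C_4$ itself, so $d=0$.

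Therefore $Q/Q'$ is cyclic. Since $Q$ is a $p$-group, it is cyclic, and so $Q\in\mathcal E$.

### Step 2. An extremal $p$-group is the direct product of its constituents

Let $P$ be an extremal $p$-group, with natural map $\pi\colon P\to A=P/P'$. By Lemma 5 it has no fixed points. Use the notation of Section 3. Equality in (3) for $e=0$ gives

$$\log_p|A|=\sum_i\sum_{j<m_i}w_{i,j}.$$

Fix $i$, put $Q=P^{\Omega_i}$, and let $R\trianglelefteq P$ be the subgroup fixing every point outside $\Omega_i$. We must show that $R$ maps onto $Q$.

Apply Lemma 4(b) with $h_i=0$ and $h_s=m_s$ for $s\ne i$. The kernel is $R$, so

$$\log_p|\pi(R)|\ge\sum_{j<m_i}w_{i,j}.$$

Let $R(j)$ be the kernel of $R$ on $\Omega_{i,j}$, so that $R(0)=R$ and $R(m_i)=1$. The last inequality and Lemma 4(a) force

$$\log_p|\pi(R(j)):\pi(R(j+1))|=w_{i,j}\qquad(0\le j<m_i). \tag{8}$$

We show by induction on $j$ that $R$ maps onto $Q_j$. This is clear for $j=0$. Assume it for some $j<m_i$, and put

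$$M=\ker(Q_{j+1}\to Q_j)\le\mathbb F_p^{\Omega_{i,j}}.$$

Let $L$ and $L_0$ be the images in $M$ of $R(j)$ and $R(j)\cap P'$, respectively. These are $P$-submodules, and

$$L/L_0\cong\pi(R(j))/\pi(R(j+1)).$$

Thus $\dim(L/L_0)=w_{i,j}$ by (8).

If $g\in P$ acts trivially on $\Omega_{i,j}$ and $x\in R$, then $[g,x]\in R(j)\cap P'$. Hence $R$ acts trivially on $M/L_0$. The action of $P$ on $M$ factors through $Q_j$, and $R$ maps onto $Q_j$. So all of $P$ acts trivially on $M/L_0$. By the definition of width,

$$\dim(M/L_0)\le w_{i,j}=\dim(L/L_0).$$

Therefore $L=M$, and $R$ maps onto $Q_{j+1}$. This completes the induction.

It follows that $P=\prod_iP^{\Omega_i}$. By (1) and Theorem A(1), each factor is extremal. By Step 1, each belongs to $\mathcal E$.

### Step 3. Nilpotent groups

Let $N\le\mathrm{Sym}(\Omega)$ be nilpotent and extremal. The derivation of (7) applies to $N$ with $A=N/N'$, and equality holds throughout.

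A sum of two or more pairwise coprime integers greater than $1$ is strictly less than their product. So every $N$-orbit has prime-power size greater than $1$. We may therefore identify $\Omega$ with $\bigsqcup_pX_p$, where $N_p$ acts trivially outside $X_p$.

Each nontrivial $N_p$ is extremal on $X_p$. By Step 2, $N$ has the form stated in Theorem A(2).

### Step 4. Every extremal group is nilpotent

Let $G\le\mathrm{Sym}(\Omega)$ be extremal, with natural map $\pi\colon G\to A=G/G'$. As in Section 4, choose a nilpotent subgroup $N$ with $\pi(N)=A$.

By Lemma 5, $N$ is extremal and $N\cap G'=N'$. By Step 3,

$$N=T_1\times\dots\times T_r,$$

where $T_i\in\mathcal E$ is transitive on $\Gamma_i$ and trivial elsewhere, and the sets $\Gamma_i$ partition $\Omega$. In particular, $T_i\cap G'=T_i'$.

*First, $G$ preserves each $\Gamma_i$.* For $g\in G$, the subgroup generated by $gT_ig^{-1}$ and the $T_s$ with $s\ne i$ still maps onto $A$. By Lemma 5 it has no fixed points. Hence $\Gamma_i\subseteq g\Gamma_i$, and so $g\Gamma_i=\Gamma_i$.

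Now fix $i$, and write $T=T_i$ and $\Gamma=\Gamma_i$. Let $p$ be the prime dividing $|T|$.

*Second, $T$ is normal in $G$.* Let $R$ be the normal closure of $T$ in $G$. It acts trivially outside $\Gamma$, so it is a transitive subgroup of $\mathrm{Sym}(\Gamma)$. Moreover,

$$\pi(R)=\pi(T)\cong T/T',\qquad \mu(\pi(R))=|\Gamma|.$$

Let $S$ be a Sylow $p$-subgroup of $R$ containing $T$, and put $K=R\cap G'$. Lemma 5, applied to $S\le\mathrm{Sym}(\Gamma)$, gives $K\cap S=S'\le\Phi(S)$. Since $\pi(S)=\pi(T)$, we have $S=TS'$, and therefore $S=T$.

By Tate's theorem, $K$ has a normal $p$-complement $O$. It is characteristic in $K$, hence normal in $R$. The orbits of $O$ on $\Gamma$ therefore have a common length, which divides both $|O|$ and the $p$-power $|\Gamma|$. Thus $O=1$.

Both $K$ and $R/K\cong T/T'$ are now $p$-groups. Hence $R=S=T$, as claimed.

*Finally, $G^\Gamma$ is a $p$-group.* We have $[T,G]\le T\cap G'=T'$. An element $x\in G$ of order prime to $p$ therefore acts trivially on $T/\Phi(T)$. By Burnside's theorem on coprime automorphisms, $x$ centralises $T$.

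The centraliser of a transitive permutation group is semiregular. So the order of $x$ on $\Gamma$ divides $|\Gamma|$, and $x$ acts trivially on $\Gamma$. Hence $G^\Gamma$ is a $p$-group.

Thus $G$ embeds in a direct product of groups of prime-power order, and so is nilpotent. Step 3 now applies to $G$. This completes the proof of Theorem A(2). ∎
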